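\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the weighted Levi--Hadwiger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Artstein-Avidan and Slomka proved that the weighted Levi--Hadwiger number of a
convex body in $\R^n$ is at most $\binom{2n}{n}$, and that for centrally
symmetric bodies it is at most $2^n$, with equality exactly for parallelotopes.
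We give a short, self-contained proof. The equality case is read off from the
extreme points of the polar body, with no use of antipodal sets or of the
Danzer--Gr\"unbaum theorem. We also derive their strong duality theorem from a
single separation argument, and remove the theorems of Straszewicz and
Danzer--Gr\"unbaum from Gorodzha's recent extension to non-symmetric bodies.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

The Levi--Hadwiger conjecture predicts that $2^n$ smaller homothetic copies
suffice to cover a convex body in $\R^n$, and that only parallelotopes need
that many. In the weighted problem the copies carry non-negative weights, each
point of the body must receive weight at least one, and the total weight is
minimized.

Nasz\'odi \cite{N09} introduced this relaxation in the language of
illumination. He obtained the bound $\binom{2n}{n}$ in general and the bound
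$2^n$ for centrally symmetric bodies. Artstein-Avidan and Slomka \cite{AS}
developed a duality theory for weighted covering numbers and determined the
symmetric bodies which attain $2^n$. Recently Gorodzha \cite{G} removed the
symmetry assumption.

In both \cite{AS} and \cite{G}, most of the work goes into the equality case.
Both proofs construct an antipodal set of $2^n$ points and then appeal to the
theorem of Danzer and Gr\"unbaum \cite{DG}, including its characterization of
equality. The point of this note is that for a symmetric body the parallelotope
can be written down at once: its facet normals are any $n$ linearly independent
extreme points of the polar body.

\subsection{Definitions}

Let $K,T\subset\R^n$ be compact, with $K$ non-empty and $T$ of non-empty
interior. We write $N(K,T)$ for the least number of translates $x+T$ which
cover $K$, and $\overline N(K,T)$ for the same number under the restriction
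$x\in K$. Measures are non-negative Borel measures unless stated otherwise, and
$(\mu*\one_T)(x)=\mu(x-T)$.

\begin{defn}
A measure $\mu$ \emph{covers $K$ by $T$} if $\mu(x-T)\ge1$ for every $x\in K$.
The infimum of $\mu(\R^n)$ over such measures is $N^*(K,T)$, and the infimum
over the finitely supported ones is $N_\omega(K,T)$.

A measure $\rho$ is \emph{$T$-separated} if $\rho(y-T)\le1$ for every
$y\in\R^n$. The supremum of $\rho(K)$ over such measures is $M^*(K,T)$, and the
supremum over the finitely supported ones is $M_\omega(K,T)$.
\end{defn}

The same terminology applies when $T$ is open. A convex body is a compact
convex set with non-empty interior, and its \emph{weighted Levi--Hadwiger
number} is
\[
H_\omega(K)=\lim_{\lambda\to1^-}N_\omega(K,\lambda K).
\]
The quantity $N_\omega(K,\lambda K)$ is unchanged by translating $K$ and is
non-increasing in $\lambda$. Thus the limit exists and equals the infimum over
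$0<\lambda<1$.

\subsection{Main results}

The theorems below are known; the contribution of this note lies in the proofs.
Our main object is the following result, \cite[Theorem 1.10]{AS}.

\begin{thm}[Artstein-Avidan and Slomka]\label{thm:main}
Every convex body $K\subset\R^n$ satisfies $H_\omega(K)\le\binom{2n}{n}$. If
$K$ is centrally symmetric, then $H_\omega(K)\le2^n$, with equality if and only
if $K$ is a parallelotope.
\end{thm}

We also give a direct proof of the duality theorem \cite[Theorem 1.3]{AS},
together with the existence of an optimal covering measure.

\begin{thm}[Artstein-Avidan and Slomka]\label{thm:dual}
Let $K,T\subset\R^n$ be compact, with $K$ non-empty and $T$ of non-empty
interior. Then
\[
M_\omega(K,T)=M^*(K,T)=N^*(K,-T),
\]
and the infimum defining $N^*(K,-T)$ is attained.
\end{thm}

As a supplement we treat the result of \cite{G}, in its covering form. It is
not used in the proof of Theorem \ref{thm:main}.

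\begin{thm}[Gorodzha]\label{thm:gen}
Every convex body $K\subset\R^n$ satisfies $H_\omega(K)\le2^n$, with equality
if and only if $K$ is a parallelotope.
\end{thm}

\subsection{Comparison with earlier proofs}

The upper bounds in Theorem \ref{thm:main} come from uniform measures, as in
\cite{N09,AS}. We also keep an idea of \cite{AS}: if the uniform measure on $K$
is tight at fewer than $2^n$ points, it can be improved by adding atoms there.
What remains is to count the tight points. In \cite{AS} one shows that they are
extreme, applies a lemma of Schneider to represent $K$ as an intersection of two
cones, deduces antipodality, and invokes \cite{DG}. The proof in \cite{G}
analyzes a measure of minimal energy, uses Straszewicz's theorem to show that
$K$ is a polytope, deduces antipodality, and again invokes \cite{DG}.

Here the count is Lemma \ref{lem:key}, which uses only basic facts about polar
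bodies. Its intermediate conclusion \eqref{eq:spear} is a property familiar from
the theory of spear vectors in Banach spaces \cite[Chapter 2]{KMMP}. Its last
step is the usual way of counting the vertices of a $2$-level polytope
\cite{GPT}. To pass to finitely many weights we move mass to a net, as in
\cite[Lemma 1]{G}, so the Glivenko--Cantelli theorem used in \cite{AS} is not
needed either.

The proof of Theorem \ref{thm:dual} in \cite{AS} combines finite linear
programs on nets with a continuity theorem for $N^*$. A functional version is
obtained in \cite{AS2} from infinite-dimensional linear programming. We use
instead a standard separation argument, of the kind behind Kelley's theorem on
intersection numbers \cite{Kel}.

\medskip
Section \ref{sec:dual} contains the proof of Theorem \ref{thm:dual}. The whole
proof of Theorem \ref{thm:main} is in Sections \ref{sec:prelim} and
\ref{sec:proof}, which do not depend on Section \ref{sec:dual}. Theorem
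\ref{thm:gen} is treated in Section \ref{sec:gen}.

\section{Weighted covering and separation}\label{sec:dual}

\subsection{Strong duality}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $\mu$ be a finite measure covering $K$ by $-T$, and let $\rho$ be
$T$-separated. Finitely many sets $y-T$ cover $K$, so $\rho(K)<\infty$, and
Fubini's theorem gives
\[
\rho(K)\le\int_K\mu(x+T)\,d\rho(x)=\int\rho\bigl(K\cap(y-T)\bigr)\,d\mu(y)
\le\mu(\R^n).
\]
Hence $m=M_\omega(K,T)$ satisfies $1\le m\le M^*(K,T)\le N^*(K,-T)<\infty$. It
remains to find a measure of mass $m$ which covers $K$ by $-T$.

Put $Z=K+T$, and consider two convex subsets of $C(Z)$:
\begin{align*}
\mathcal U&=\{\varphi:\ \max\varphi<1\},\\
\mathcal C&=\{\psi:\ \psi\ge\rho*\one_T\text{ on $Z$ for some finitely
supported $\rho$ on $K$ of mass $m$}\}.
\end{align*}
They are disjoint. Indeed, $\rho*\one_T$ vanishes off $Z$, so if
$\rho*\one_T\le s<1$ on $Z$, then $\rho/s$ is $T$-separated and has mass greater
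than $m$. Since $\mathcal U$ is open, the Hahn--Banach and Riesz theorems give a
non-zero signed measure $\mu$ on $Z$ with
\[
\int\varphi\,d\mu\le\int\psi\,d\mu\qquad(\varphi\in\mathcal U,\ \psi\in\mathcal C).
\]
As $\mathcal U$ contains the cone of non-positive functions, $\mu$ is
non-negative, and we normalize it to have mass $m$. Constant functions
$\varphi$ then show that $\int\psi\,d\mu\ge m$ for all $\psi\in\mathcal C$. For
$x\in K$, the functions $m\max\{0,1-k\dist(\cdot,x+T)\}$ belong to $\mathcal C$
(take $\rho=m\delta_x$), and they decrease to $m\one_{x+T}$ as $k\to\infty$.
Therefore $\mu(x+T)\ge1$.
\end{proof}

\subsection{Classical and weighted covering}

\begin{rem}
The comparison of classical and weighted covering in \cite[Theorem 1.6]{AS}
already has a short proof; see \cite[Section 4]{N18}. We recall it for
completeness. Let $T_1,T_2$ be compact with non-empty interior, let
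$L=\overline N(K,T_2)$, and choose $y_1,\dots,y_L\in K$ with
$K\subset\bigcup_i(y_i+T_2)$. Let $\mu$ cover $K$ by $T_1$ with mass
$w=N^*(K,T_1)$, and draw $k=\lfloor w\ln L\rfloor+1$ independent points $x_j$
with law $\mu/w$. A given $y_i$ lies in no $x_j+T_1$ with probability at most
$(1-1/w)^k\le e^{-k/w}<1/L$. Some outcome therefore covers every $y_i$, and so
\[
N(K,T_1+T_2)\le1+N^*(K,T_1)\ln\overline N(K,T_2).
\]
The right side is smaller than $(N_\omega(K,T_1)+1)\ln(4L)$, which is the first
term of the bound in \cite{AS}.
\end{rem}

\section{The Levi--Hadwiger problem}

From now on $K$ is a convex body with $0\in\inte K$; if $K$ is centrally
symmetric we take $K=-K$. Put
\[
\gamma(x)=\frac{\vol(K\cap(K+x))}{\vol(K)}.
\]
This function is even and continuous, and $\int\gamma=\vol(K)$ by Fubini's
theorem. For $a,b\in K$ and $0\le t\le1$, the set $(1-t)K+ta$ lies both in $K$
and in $K+t(a-b)$. Hence
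\begin{equation}\label{eq:overlap}
\gamma\bigl(t(a-b)\bigr)\ge(1-t)^n.
\end{equation}

\subsection{Preliminary results}\label{sec:prelim}

\subsubsection{From measures to finitely many weights}

\begin{lem}\label{lem:disc}
If a finite, compactly supported measure $\nu$ covers $K$ by $\inte K$, then
$H_\omega(K)\le\nu(\R^n)$.
\end{lem}

\begin{proof}
Fix $0<t<1$. For $0<\lambda<1$, the set $\{x:\nu(x-\lambda\inte K)>t\}$ is open
by Fatou's lemma. These sets increase with $\lambda$, and they cover $K$
because $\lambda\inte K$ increases to $\inte K$. By compactness one of them
contains $K$; fix this $\lambda$ and take $0<\eps<1-\lambda$.

Partition the support of $\nu$ into finitely many Borel sets
$E_i\subset z_i+\eps K$. If $y\in E_i$, then
$y+\lambda K\subset z_i+(\lambda+\eps)K$. Thus
$t^{-1}\sum_i\nu(E_i)\delta_{z_i}$ covers $K$ by $(\lambda+\eps)K$, and
$H_\omega(K)\le\nu(\R^n)/t$. Let $t\to1$.
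\end{proof}

\subsubsection{Counting the tight points}

The polar of a convex body $B$ with $0\in\inte B$ is
$B^\circ=\{u:\iprod uy\le1\text{ for all }y\in B\}$. We use two textbook facts
\cite[Chapter 1]{Sch}: for such bodies $(B\cap C)^\circ=\conv(B^\circ\cup
C^\circ)$, and every convex body is the convex hull of its extreme points.

\begin{lem}\label{lem:key}
Let $K=-K$. Then $\gamma\ge2^{-n}$ on $K$. Unless $K$ is a parallelotope, the
set $A=\{x\in K:\gamma(x)=2^{-n}\}$ has fewer than $2^n$ points.
\end{lem}

\begin{proof}
For $x\in K$ we have $K\pm x\subset2K$, and so
\[
K\subset(2K+x)\cap(2K-x)=2\bigl(K\cap(K+x)\bigr)-x.
\]
Taking volumes gives $\gamma(x)\ge2^{-n}$. If $x\in A$, these two nested convex
bodies have the same volume, so they coincide. Passing to polars,
\[
K^\circ=\conv\bigl((2K+x)^\circ\cup(2K-x)^\circ\bigr).
\]
An extreme point $u$ of $K^\circ$ must therefore belong to one of the sets
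$(2K\pm x)^\circ$. Since $\max_{y\in K}\iprod uy=1$, this says that
$2\pm\iprod ux\le1$ for one choice of sign. On the other hand
$|\iprod ux|\le1$, as $\pm x\in K$. Thus
\begin{equation}\label{eq:spear}
|\iprod ux|=1\qquad\text{for every $x\in A$ and every extreme point $u$ of }K^\circ.
\end{equation}
Choose linearly independent extreme points $u_1,\dots,u_n$ of $K^\circ$. The
parallelotope
\[
P=\{y:\ |\iprod{u_i}y|\le1\text{ for }i=1,\dots,n\}
\]
contains $K$, and by \eqref{eq:spear} every point of $A$ is a vertex of $P$. If
$A$ contains all $2^n$ vertices, then $P=\conv A\subset K$, and so $K=P$.
\end{proof}

\subsection{Completing the proof}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The upper bounds.} Let $D=K-K$. Since $x-K\subset D$ for $x\in K$, the
measure $\one_D\,dy/\vol(K)$ covers $K$ by $\inte K$. Its mass is at most
$\binom{2n}{n}$ by the Rogers--Shephard inequality \cite{RS}, whose usual proof
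takes one line: by \eqref{eq:overlap}, with $\|\cdot\|$ the norm whose unit
ball is $D$,
\[
\vol(K)=\int\gamma\ge\int_D(1-\|x\|)^n\,dx
=\vol(D)\int_0^1(1-t)^n\,nt^{n-1}\,dt=\vol(D)\binom{2n}{n}^{-1}.
\]
Lemma \ref{lem:disc} gives $H_\omega(K)\le\binom{2n}{n}$.

Assume from now on that $K=-K$, and let $\mu$ be the uniform measure on $K$ of
mass $2^n$. By Lemma \ref{lem:key}, $\mu(x-\inte K)=2^n\gamma(x)\ge1$ for
$x\in K$. Hence $H_\omega(K)\le2^n$.

\emph{Parallelotopes.} If $K$ is a parallelotope and $\lambda<1$, no translate
of $\lambda K$ contains two vertices of $K$. Summing the covering condition
over the vertices gives $N_\omega(K,\lambda K)\ge2^n$, so $H_\omega(K)=2^n$.

\emph{All other symmetric bodies.} Here the set $A$ of Lemma \ref{lem:key} has
$|A|<2^n$. The compact set $K\setminus(A+\inte K)$ misses $A$, so there is
$0<c<1$ such that $c\,2^n\gamma\ge1$ on it. Put
\[
\nu=c\mu+(1-c)\sum_{a\in A}\delta_a.
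\]
If $x\in K$ lies outside $A+\inte K$, then
$\nu(x-\inte K)\ge c\,2^n\gamma(x)\ge1$. If $x\in K$ lies in $A+\inte K$, then
$\nu(x-\inte K)\ge c+(1-c)=1$. By Lemma \ref{lem:disc},
\[
H_\omega(K)\le c\,2^n+(1-c)|A|<2^n.\qedhere
\]
\end{proof}

\subsection{A supplement: bodies without symmetry}\label{sec:gen}

Counting vertices inside a circumscribed parallelotope also replaces the
Danzer--Gr\"unbaum theorem in \cite{G}. The statement we need goes back to
Groemer \cite{Gr}; we prove it directly.

\begin{lem}\label{lem:tile}
Let $K$ be a polytope whose vertex set $V$ has $2^n$ points. If the translates
$v+K$, $v\in V$, have disjoint interiors and their union is $2K$, then $K$ is a
parallelotope.
\end{lem}

\begin{proof}
Let $F$ be a facet of $K$, and let $f$ be a linear functional with
$f(K)=[\alpha,\beta]$ and $F=K\cap\{f=\alpha\}$. We claim that $f(w)=\beta$ for
every vertex $w\notin F$.

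Take $z$ in the relative interior of $F$. Then $(w+z)/2\in\inte K$, so the
boundary point $w+z$ of $w+K$ is interior to $2K$. It therefore lies in a second
translate $v+K$. A hyperplane separating the two translates passes through
$w+z$, so it is the hyperplane of the facet $w+F$. Hence
$f(v)+\beta\le f(w)+\alpha$. Since $f(v)\ge\alpha$, the claim follows.

Now choose $n$ facets whose functionals $f_i$ are linearly independent. The
parallelotope $P=\bigcap_i\{\alpha_i\le f_i\le\beta_i\}$ contains $K$, and each
of the $2^n$ points of $V$ is a vertex of $P$. Thus $K=P$.
\end{proof}

In the following proof, the energy argument and the plan of extracting a tiling
are Gorodzha's. Semicontinuity takes the place of his use of caps and of
Straszewicz's theorem.

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Normalize $\vol(K)=1$, so that $\gamma=\one_K*\one_{-K}$. By weak$^*$
compactness, some probability measure $\sigma$ on $K$ minimizes
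\[
E=\iint\gamma(x-y)\,d\sigma(x)\,d\sigma(y)=\int(\sigma*\one_K)^2.
\]
The function $\sigma*\one_K$ has integral one and vanishes off $2K$, so
$E\ge2^{-n}$ by Cauchy--Schwarz. For $x\in K$, differentiating the energy of
$(1-t)\sigma+t\delta_x$ at $t=0$ gives $(\sigma*\gamma)(x)\ge E$. This says that
the measure with density $E^{-1}\,\sigma*\one_{-K}$ covers $K$ by $\inte K$. By
Lemma \ref{lem:disc}, $H_\omega(K)\le1/E\le2^n$. Parallelotopes give equality,
as we saw above.

Conversely, let $H_\omega(K)=2^n$. Equality in Cauchy--Schwarz gives
\begin{equation}\label{eq:flat}
\sigma*\one_K=2^{-n}\one_{2K}\qquad\text{almost everywhere.}
\end{equation}
The left side is upper semicontinuous, so $\sigma(x-K)\ge2^{-n}$ for
\emph{every} $x\in2K$. If $v$ is an extreme point of $K$, then
$K\cap(2v-K)=\{v\}$, whence $\sigma(\{v\})\ge2^{-n}$. Thus the set $V$ of
extreme points is finite, and $K$ is a polytope.

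For $v\in V$, integrating \eqref{eq:flat} over $v+K$ gives
$\int\gamma(y-v)\,d\sigma(y)=2^{-n}$. As $\gamma(0)=1$, it follows that
$\sigma(\{v\})=2^{-n}$ and that $\gamma(y-v)=0$ for $\sigma$-almost every
$y\ne v$. But every $y\in K$ has the form $v+t(z-v)$ with $v\in V$, $z\in K$ and
$0\le t<1$, and then $\gamma(y-v)>0$ by \eqref{eq:overlap}. Hence $\sigma$ is
concentrated on $V$, and $|V|=2^n$. Now \eqref{eq:flat} reads
$\sum_{v\in V}\one_{v+K}=\one_{2K}$ almost everywhere, and Lemma \ref{lem:tile}
applies.
\end{proof}

\end{document}
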